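# Stability Window and Large-Spot Instability of Trapped Polariton Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a rigorous linear stability analysis of a harmonically trapped polariton condensate pumped on a disc of radius $R$, including all Bogoliubov modes. At any pumping power, a sufficiently large spot makes every rotationally symmetric steady state unstable, whatever its vorticity and chemical potential. For a large, weakly dissipative ground state, we reduce the phase diagram to one explicit function of $R/a$, where $a$ is the Thomas-Fermi radius. This state is stable for $0.35\le R/a\le0.70$ and unstable for $R/a\le0.126$ and $R/a\ge0.876$, although its flow is everywhere subsonic.

Microcavity polaritons condense despite their short lifetime [1], so the condensate must be fed continuously. In a trap, gain and loss act in different places and drive a steady current. Whether this flowing state survives small disturbances depends on the size of the pump spot.

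Keeling and Berloff [2] introduced a complex Gross-Pitaevskii equation for the system. They identified the local gain felt by a perturbation, and their simulations showed vortex lattices when the spot exceeds the Thomas-Fermi (TF) radius. Chen, Cheng and Hsieh [3] computed a phase boundary from the low-lying excitations and linked the instability to supersonic flow. Borgh *et al.* [4] analyzed the instability for an infinite spot, and Sierra *et al.* [5] found numerically that small spots are unstable too. Hajaiej, Ibrahim and Masmoudi [6] proved that steady states exist at weak dissipation; Ref. [7] surveys the present position. We know of no published proof of the finite-spot phase diagram. In this Letter we prove an exact law for high-lying modes, the instability of all symmetric states under large spots, and a sharp criterion in the TF limit. The criterion shows that neither $R>a$ nor supersonic flow is needed for instability. We borrow orbit averaging from Weinstein [8], its Radon-transform form from work on Landau levels [9], and the hydrodynamic and ray pictures of excitations from Refs. [10, 11].

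In the units of Ref. [3], the model on the plane is

$$2i\partial_t\Psi=[H+|\Psi|^2+i(P\chi-\sigma|\Psi|^2)]\Psi,\qquad H=-\Delta+r^2. \tag{1}$$

Here $P,\sigma>0$, and $\chi$ is the indicator of $r<R$. Put $\kappa=P/\sigma$ and $a=\sqrt{3\kappa/2}$. A steady state $\Psi=\psi e^{-iEt/2}$, with $E$ real and $\rho=|\psi|^2$, is a nonzero solution in the domain of $H$ of

$$[H-E+(1-i\sigma)\rho+iP\chi]\psi=0. \tag{2}$$

Such solutions are $C^1$ and decay faster than any power. We call $\psi$ symmetric if it is a radial function times $e^{im\theta}$. Below, $c$ and $C$ are constants that may change, and we pass to subsequences without comment.

The ground state at weak dissipation is constructed as follows (compare Ref. [6]). Fix $R$ and $E>2$. Let $\eta>0$ solve $L\eta=0$, where $L=H-E+\eta^2$; it is radially decreasing. Write $\psi=\psi_1+i\sigma\psi_2$ with real radial $\psi_{1,2}$ and $\psi_2\perp\eta$, and divide the imaginary part of (2) by $\sigma$. At $\sigma=0$ the derivative in $(\psi_1;\psi_2,\kappa)$ is block triangular. It is invertible because $L+2\eta^2>0$, $\ker L=\mathbb R\eta$ and $\int\chi\eta^2>0$. The implicit function theorem gives a branch with

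$$\psi\to\eta,\qquad \kappa\to\kappa_0=\int\eta^4\Big/\int\chi\eta^2\qquad(\sigma\to0). \tag{3}$$

Its radial velocity obeys $(r\rho v_r)'=\sigma r(\kappa\chi-\rho)\rho$, so $v_r=O(\sigma)$ on bounded sets. For $r>\max(R,\sqrt E)$ the density is subharmonic, hence decreasing, and $|v_r|/\sqrt\rho\le\sigma r^{-1}\int_0^\infty|\psi|r'dr'$. The sound speed is $\sqrt{\rho/2}$, so the Mach number is $O(\sigma)$ on the whole plane.

Excitations $\delta\psi=ue^{-i\omega t/2}+\bar ve^{i\bar\omega t/2}$ of any steady state satisfy

$$\begin{aligned}(H-E+2\rho+iG)u+(1-i\sigma)\psi^2v&=\omega u,\\ -(H-E+2\rho-iG)v-(1+i\sigma)\bar\psi^2u&=\omega v,\end{aligned}\qquad G=P\chi-2\sigma\rho. \tag{4}$$

The operator $\mathcal B$ on the left has discrete spectrum, which lies in a horizontal strip and is invariant under $\omega\to-\bar\omega$. The state is *unstable* if some $\operatorname{Im}\omega>0$. It is *stable* if $\operatorname{Im}\omega<0$ for all eigenvalues except a simple zero, the Nambu-Goldstone mode $(\psi,-\bar\psi)$. Pairing (4) with $(u,-v)$ gives

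$$\operatorname{Im}\omega\int f=\int Gf,\qquad f=|u|^2-|v|^2. \tag{5}$$

For radial $F$, let $XF(b)=\int_{\mathbb R}F(\sqrt{b^2+z^2})\,dz$ be its integral along a line at distance $b$ from the center.

**Result 1.** *Let $\psi$ be a symmetric steady state. Let $j,\ell\ge0$ be integers and $k^2=4j+2\ell+2$, with $j\to\infty$ and $\ell/k\to b<\infty$. Then (4) has eigenvalues*

$$\omega=k^2-E+\frac{X(2\rho+iG)(b)+o(1)}{\pi k}. \tag{6}$$

*In particular, infinitely many symmetry-breaking modes grow if $XG(b)>0$ for some $b$.*

To prove this, let $\phi_j$ be the normalized eigenfunction of $H$ with these quantum numbers. The Fourier transform of $|\phi_j|^2$ is the Laguerre product $e^{-\xi^2/4}L_j(\xi^2/4)L_{j+\ell}(\xi^2/4)$. Hilb's formula [12] states that, uniformly for bounded $\xi$,

$$e^{-\xi^2/8}L_j(\xi^2/4)=J_0(\xi\sqrt{j+1/2})+O((j+1)^{-3/4}).$$

The product of the two Bessel functions is asymptotic to $2\cos(b\xi)/\pi k\xi$, plus a rapidly oscillating term. Suppose $F=O((1+r)^{-3})$ has a compactly supported Fourier transform. The bound $|J_0(x)|\le Cx^{-1/2}$ and the Riemann-Lebesgue lemma give

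$$|\langle\phi_j,F\phi_j\rangle|\le C(j+1)^{-1/2}\ \text{ for all }j,\ell,\qquad \pi k\langle\phi_j,F\phi_j\rangle\to XF(b).$$

By convolution, choose such a function $V\asymp(1+r)^{-3}$. Approximation in the norm $\sup|F|/V$ extends the limit to $\rho$. Bracketing by continuous functions extends it to $\chi$.

On the sector $u\propto e^{i\ell\theta}$, $v\propto e^{i(\ell-2m)\theta}$, write $\mathcal B=\operatorname{diag}(H-E,E-H)+V^{1/2}BV^{1/2}$ with $B$ bounded. Let $\mathcal R(\omega)$ be the resolvent of the diagonal part, with its pole at $\omega_0=k^2-E$ removed, multiplied by $V^{1/2}$ on both sides. For $|\omega-\omega_0|\le1$,

$$\|\mathcal R\|\le C\sum_{i\ne j}\frac{(i+1)^{-1/2}}{|i-j|}+\frac C{k^2}=O\Big(\frac{\ln k}k\Big).$$

With $e=V^{1/2}(\phi_j,0)$, the eigenvalue equation reduces to $\omega-\omega_0=\langle e,B(1+\mathcal RB)^{-1}e\rangle$. Since $\|e\|^2=O(1/k)$, Rouché's theorem gives a root, and it satisfies (6). ∎

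This law allows us to treat all symmetric states without solving for them.

**Result 2.** *Given $P_0,c_0>0$, there is $K_0$ with the following property. If $P\le P_0$ and $R\ge c_0(1+a)$, then every symmetric steady state with $R+\sqrt E\ge K_0(1+a)$ has infinitely many growing modes. In particular, taking $K_0\ge c_0$, all symmetric states are unstable for $R\ge K_0(1+a)$, for every $\sigma>0$.*

For the proof, write $\psi=\sqrt\kappa\,g(r)e^{im\theta}$, $n=|g|^2$, $D=r\partial_r$, and now $k=\sqrt E$. Define

$$Q=k^2r^2-r^4-m^2,\qquad J=\operatorname{Im}\bar gDg,\qquad W=|Dg|^2+Qn-\tfrac12\kappa r^2n^2.$$

Equation (2) reads $D^2g+Qg=r^2[\kappa n+iP(\chi-n)]g$. Hence $J(0)=W(0)=0$ and

$$\begin{gathered}J'=Pr(\chi-n)n,\qquad W'=Q'n-\kappa rn^2+2Pr(\chi-n)J,\\ \tfrac12D^2n=W-2Qn+\tfrac32\kappa r^2n^2.\end{gathered} \tag{7}$$

Put $\mathcal M(r)=\int_0^rnr'dr'$ and $\mathcal L=\int_0^\infty n^2r\,dr$. The real part of (2) gives $\langle\psi,H\psi\rangle\le E\|\psi\|^2$. So $2|m|\le E$, and at least half the mass lies in $r^2<2E$. Together with $J(\infty)=0$ and Cauchy-Schwarz, this yields

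$$\mathcal L=\mathcal M(R)\le R^2/2,\qquad |J|\le P\mathcal L,\qquad \mathcal M(\infty)\le2k\sqrt{\mathcal L}. \tag{8}$$

Suppose the result fails. By Result 1 there is a sequence of states with $XG\le0$ and $(R+k)/(1+a)\to\infty$. Integrate $XG$ over $|b|<R/2$. This strip meets the spot in area $(\sqrt3/2+\pi/3)R^2$, so

$$\int_0^\infty n\varpi\,dr\ge0.478R,\qquad \varpi=\frac{2r}R\arcsin\min\Big(1,\frac R{2r}\Big). \tag{9}$$

Note that $\varpi\le\min(\pi r/R,\pi/2)$, and $\varpi\to1$ as $r/R\to\infty$. We contradict (9) in two cases, according to the size of $\lambda=k/R$.

*Suppose first that $\lambda$ is bounded.* Then $R\to\infty$ and $\kappa/R^2\to0$. In the variable $x=r/R$, (8) bounds $n$ in $L^2(x\,dx)$ and $J/R^2$ in total variation. Let $\bar n$ be the weak limit of $n$. Let $\bar J,\bar W,\bar Q$ be the pointwise limits of $J/R^2,W/R^4,Q/R^4$, and let $P$ denote its own limit. By (7) and weak lower semicontinuity, we have in distributions

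$$\bar W=2\bar Q\bar n,\qquad \bar W'=\bar Q'\bar n+2Px(\chi-\bar n)\bar J,\qquad \bar J'\le Px(\chi-\bar n)\bar n.$$

The limit of $|Dg|^2/R^4$ is $\bar Q\bar n$, so $\bar n=0$ where $\bar Q<0$. On the interval where $\bar Q>0$, the inequality $2\sqrt Q|J|\le|Dg|^2+Qn$ shows that $F_\pm=\bar Q^{1/2}\bar n\pm\bar J\ge0$. These outgoing and incoming fluxes satisfy

$$\pm F_\pm'\le Px(\chi-\bar n)\bar Q^{-1/2}F_\pm\le Px\bar Q^{-1/2}F_\pm.$$

Since $\int x\bar Q^{-1/2}dx=\pi/2$, a nonzero $F_+$ stays away from zero near the inner endpoint. A nonzero $F_-$ does so near the outer endpoint. But $\int F_\pm^2\bar Q^{-1}x\,dx\le4\int\bar n^2x\,dx$ is finite, whereas $\int\bar Q^{-1}x\,dx$ diverges at both endpoints. Hence $\bar n=0$. The bound $\mathcal M(\infty)\le CR^2$ controls large $x$, so the left side of (9) is $o(R)$, a contradiction.

*Suppose next that $\lambda\to\infty$.* We still have $R\ge c_0$ and $\kappa+P\le CR^2$. If $|m|\ge4kR$, then $D^2n\ge16k^2R^2n$ for $r\le2R$. So $n$ increases there, and $n(r)\ge n(R)\cosh[4kR\ln(r/R)]$ on $[R,2R]$. It follows that

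$$cR^2n(R)^2e^{3kR}\le\mathcal L\le R^2n(R)/2.$$

Thus $\mathcal L\le CR^2e^{-3kR}$ and $\mathcal M(\infty)=o(R^2)$, contradicting (9). We may therefore assume $|m|<4kR$.

Let $r_1\in[R,5R]$ be the first point where $Q=k^2R^2$, and let $r_2^2=k^2(1-1/\lambda)$. On $[r_1,r_2]$ we have $\chi=0$ and

$$Q\ge k^2R^2,\qquad Q\asymp r^2(k^2-r^2),\qquad k^2r^2Q^{-3/2}\le CR^{-2}\lambda^{-1/2}. \tag{10}$$

Set $\delta=DQ/4Q^{3/2}$. It has boundedly many monotone pieces, so both its size and its variation are $O(R^{-2}\lambda^{-1/2})$. Define

$$S=(|Dg|^2+Qn)/\sqrt Q,\qquad I=W/\sqrt Q+\delta\,Dn.$$

Then $|Dn|\le S$ and $n\le S/\sqrt Q$, and (7) gives

$$I'=\delta'Dn+\kappa rn^2(3\delta-Q^{-1/2})-2PrnJQ^{-1/2}. \tag{11}$$

By (8) and (10), the last two terms have $L^1$ norm $O(\mathcal L)$.

Integrating (7) from zero gives $W=(2+o(1))k^2\mathcal M(r)$ on $[R,6R]$, where $\mathcal L\le\mathcal M\le CR^2$. By (8), $n\le1$ at some point of $[r_1,r_1+R]$. The value $S_0$ of $S$ at that point therefore obeys $c\lambda\mathcal L\le S_0\le CkR$.

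As long as $S\le2S_0$, (10) gives $(\kappa+P)r^2n/Q=O(\lambda^{-3/2})$, and so $I=(1+o(1))S$. Meanwhile (11) changes $I$ by only $o(S_0)$. By continuity, $S=(1+o(1))S_0$ throughout $[r_1,r_2]$. Write $S_0=2kA$. Evaluation at $r_1$ gives

$$\mathcal L\le\mathcal M(r_1)=(1+o(1))AR. \tag{12}$$

In the phase variable $d\varphi=\sqrt Q\,dr/r$, the equation is $g_{\varphi\varphi}+2\delta g_\varphi+g=o(1)g$, and $r$ and $Q$ have relative variation $o(1)$ per period. Since $J=o(S_0)$, the two traveling waves have asymptotically equal amplitudes. On each period, therefore,

$$n=2kAQ^{-1/2}[\cos^2(\varphi-\varphi_0)+o(1)].$$

Averaging $n^2$ and integrating by partial fractions, we obtain

$$\mathcal L\ge(\tfrac32-o(1))k^2A^2\int_{r_1}^{r_2}\frac{r\,dr}Q=(\tfrac94-o(1))A^2\ln\lambda.$$

With (12), this gives $A\ln\lambda\le(4/9+o(1))R$ and $\mathcal L=o(R^2)$. By (12) and (8), the regions $r<r_1$ and $r>k/2$ contribute $o(R)$ to (9). The remaining region contributes $(1+o(1))A\ln\lambda$. As $4/9<0.478$, Result 2 follows. ∎

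We turn to the phase diagram of the ground state. From now on, $t\in[0,1]$ is the squared radius in units of the cloud radius $\sqrt E$. Consider two families of weights $M(t)$. The first describes hydrodynamic modes and is built from Jacobi polynomials:

$$M=t^\ell\,[P_j^{(\ell,0)}(1-2t)]^2,\qquad j,\ell=0,1,2,\dots \tag{13}$$

The second describes rays of energy $\varepsilon\in[0,\infty]$ with turning point $\tau\in[0,1)$:

$$M=\frac{(1+\varepsilon)\,\mathbf 1_{t>\tau}}{\Sigma\sqrt{tN(t)-\tau N(\tau)}},\qquad \Sigma=\sqrt{(1-t)^2+\varepsilon^2},\qquad N=\frac{1+\varepsilon}{\Sigma+1-t}. \tag{14}$$

At $\varepsilon=\infty$ this means $M=(t-\tau)^{-1/2}\mathbf 1_{t>\tau}$. Taking the supremum over both families, define

$$\Gamma(s)=\sup_M\frac{\int_0^sM\,dt}{3s(2-s)\int_0^1(1-t)M\,dt},\qquad0<s<1. \tag{15}$$

**Result 3.** *Fix $s=R^2/E>0$. For all sufficiently large $E$, and then all sufficiently small $\sigma$, the state (3) is stable if $s<1$ and $\Gamma(s)<1$. It is unstable if $s\ge1$ or $\Gamma(s)>1$. In this limit $R/a\to s\sqrt{2-s}$ for $s\le1$, and $R/a\to\sqrt s$ for $s\ge1$.*

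The proof uses the following fact about short waves. Let $y\propto e^{i\ell\theta}$ on a disc or on the plane, with $\ell$ allowed to vary. Suppose $y$ and $(\Delta+k^2N)y$ are bounded in $L^2_{\rm loc}$ as $k\to\infty$. Suppose the radial functions $N$ converge in $C^1_{\rm loc}$ to a positive, nondecreasing $N_0$. Then, as measures,

$$|y|^2\rightharpoonup C(r^2N_0-\beta^2)^{-1/2}\,\mathbf 1_{r^2N_0>\beta^2},\qquad \beta=\lim|\ell|/k,\quad C\ge0. \tag{16}$$

Indeed, $\nabla y=O(k)$ in $L^2_{\rm loc}$, so $y\to0$ if $\beta=\infty$. Otherwise put $Q=r^2N-\ell^2/k^2$ and $W=k^{-2}|Dy|^2+Q|y|^2$. As in (7), $W'=Q'|y|^2+o(1)$ in $L^1_{\rm loc}$, and $W-2Q|y|^2=D^2|y|^2/2k^2\rightharpoonup0$. The limiting $W$ is nonnegative because $Q'/r>0$. It therefore vanishes where $Q<0$ and equals $2C\sqrt Q$ where $Q>0$. It has no jump at the turning point or the origin, which excludes concentration there and proves (16).

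*We first let $\sigma\to0$ at fixed $E$.* Put $G_0=\kappa_0\chi-2\eta^2$. At $\sigma=0$, the variables $p=u+v$ and $q=u-v$ turn (4) into

$$Lq=\omega p,\qquad L_+p=\omega q,\qquad L_+=L+2\eta^2. \tag{17}$$

Since $L\ge0$ and $L_+>0$, the spectrum is real, zero has algebraic multiplicity two, and $\int f>0$ for $\omega>0$. We claim that stability for small $\sigma$ follows from three conditions:

- (a) $\int G_0f<0$ for every mode of (17) with $\omega>0$.
- (b) $\langle G_0\eta,L_+^{-1}\eta\rangle<0$.
- (c) $XG_0(b)<0$ for every $b$.

Suppose instead that eigenvalues other than the phase mode have $\operatorname{Im}\omega\ge0$ as $\sigma\to0$. We may take $\operatorname{Re}\omega\ge0$. If they have a finite nonzero limit, the eigenvectors converge by compactness, and (5) contradicts (a).

Near zero there is just one eigenvalue besides the phase mode. Define $\delta\rho(\Phi)=\bar\psi u+\psi v$ for $\Phi=(u,v)$. It vanishes on the phase mode, and (2) gives $\int\delta\rho(\mathcal B\Phi)=2i\int G\,\delta\rho(\Phi)$. Choose $\Phi$ in the two-dimensional spectral subspace, converging to $u=v=L_+^{-1}\eta$. The second eigenvalue is then

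$$\omega=2i\sigma\,\frac{\langle G_0\eta,L_+^{-1}\eta\rangle}{\langle\eta,L_+^{-1}\eta\rangle}+o(\sigma),$$

which is damped by (b).

If $\operatorname{Re}\omega\to\infty$, work in one angular sector and normalize $\int\rho|u|^2=1$. The second equation of (4) gives $\|v\|\to0$, so (5) implies $\kappa\int\chi|u|^2\ge2-o(1)$. Apply (16) to $u$ with $N=1$. Fatou's lemma gives $XG_0(\beta)\ge0$, contradicting (c). The claim is proved.

Conversely, suppose $\int G_0f>0$ for all modes of (17) with one given frequency $\omega>0$ and angular momentum. Then continuity of isolated eigenvalues and (5) give instability for small $\sigma$.

*We now let $h=1/E\to0$.* Divide lengths by $\sqrt E$, and densities and energies by $E$. From here on $\rho=\eta^2$, $L=-h^2\Delta+U$ and $U=r^2-1+\rho$. The eigenvalue in (17) becomes $\varepsilon=h\omega$.

We use two published results. Ignat and Millot [13, Prop. 2.1] show that $\eta-\sqrt{1-r^2}=O(h^2)$ in $C^1$ on compact subsets of the unit disc. They also show that $\eta=(1+O(h^{1/3}))\sqrt{1-r^2}$ for $r\le1-h^{1/3}$, and that $\eta\le Ch^{1/3}\exp[(1-r^2)/4h^{2/3}]$ for $r\ge1$.

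Gallo and Pelinovsky [14, Thm. 1 and Sec. 2.1] prove the expansion $\eta\sim h^{1/3}\sum_ih^{2i/3}\nu_i(x)$, with $x=(1-r^2)/h^{2/3}$, uniformly and to any order. Here $\nu_i\in H^\infty(\mathbb R)$ for $i\ge1$. The Hastings-McLeod function $\nu_0$ decays at $-\infty$, has differentiable asymptotics $\nu_0\sim\sqrt x$ at $+\infty$, and satisfies $3\nu_0^2-x\ge c(1+|x|)$. Estimating the gradient of the remainder by interpolation, we obtain

$$w:=U+2\rho\ge c(h^{2/3}+|1-r^2|),\qquad |\nabla\rho|\le C\ \text{ on bounded sets}, \tag{18}$$

and $\nabla\rho\to0$ locally uniformly in $r>1$.

These facts give $\kappa_0\to2/[3s(2-s)]$ for $s\le1$ and $\kappa_0\to2/3$ for $s\ge1$, hence the stated limits of $R/a$. For $s\ge1$, $XG_0(b)$ has a positive limit for $b$ slightly below 1, and Result 1 gives instability.

Let $s<1$. The ratio in (15) is the limit of $\kappa_0\int\chi M/2\int\rho M$. If $\Gamma<1$, the weights with $\varepsilon=\infty$ give (c) uniformly for $b^2\le s$, and (c) is automatic for $b^2>s$. To decide (a) and (b), we examine arbitrary sequences of modes as $h\to0$.

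*Bounded frequencies produce the weights (13).* Put $q=\eta\Theta$. Then (17) is the eigenvalue problem $\mathfrak a=\omega^2\mathfrak b$ for the forms $\mathfrak a=\int\rho|\nabla\Theta|^2$ and $\mathfrak b=\langle q,L_+^{-1}q\rangle$. Consider single angular harmonics $\Theta$ with $\mathfrak a$ and $\|\Theta\|_{L^2(r<1/2)}$ bounded. They converge in $L^2_{\rm loc}$ of the unit disc to some $\Theta_0$. Moreover, $|\Theta(r)|^2\le C+C\int_{1/2}^rdr'/\rho$ for $r>1/2$. This controls $|q|^2/w$ near and beyond the edge:

- For $1/2<r<1-h^{1/3}$, it is at most $C(1+|\ln(1-r)|)$.
- For $|r-1|\le h^{1/3}$, monotonicity of $\rho$ gives $|q|^2\le Ch^{1/3}|\ln h|$. By (18), this layer contributes $O(h^{1/3}\ln^2h)$ to the integral.
- Let $\zeta$ rise from 0 to 1 across $[1,1+h^{1/3}]$. Then $\int\zeta^2U|q|^2\le h^2\mathfrak a[\zeta\Theta]\le Ch^2|\ln h|$, so $r>1+h^{1/3}$ contributes $O(h^{4/3}|\ln h|)$.

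Thus $q/\sqrt w\to\Theta_0\mathbf 1_{r<1}/\sqrt2$ in $L^2(\mathbb R^2)$. The contractions $\sqrt wL_+^{-1}\sqrt w$ tend strongly to the identity on $L^2(r<1)$. To see this, apply them to $w^{-1/2}L_+\phi$ with $\phi$ smooth and compactly supported in the disc. Consequently,

$$\mathfrak b\to\tfrac12\int|\Theta_0|^2,\qquad \langle G_0q,L_+^{-1}q\rangle\to\tfrac12\int(\lim G_0)|\Theta_0|^2. \tag{19}$$

Boundedness of $\mathfrak a+\mathfrak b$ suffices for this conclusion. Indeed, by Poincaré's inequality (19) applies to $\Theta$ minus its mean over $r<1/2$. It also applies to the constant 1, so that mean is bounded.

We now use the min-max principle, with this compactness for lower bounds and polynomial trial functions for upper bounds. In each angular sector, the eigenvalues and eigenfunctions converge to those of

$$-2\nabla\cdot[(1-r^2)\nabla\Theta_0]=\omega^2\Theta_0.$$

Its finite-energy eigenfunctions are the complete family $r^{|\ell|}P_j^{(|\ell|,0)}(1-2r^2)e^{i\ell\theta}$. Bounded $\omega$ with $|\ell|\to\infty$ is impossible, since it would give $\Theta_0=0$ with $\mathfrak b=1$. Finally, $\int G_0f=\varepsilon\operatorname{Re}\langle G_0q,L_+^{-1}q\rangle$.

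Hence $\Gamma<1$ implies (a) along every sequence with bounded $\omega$. It also implies (b), by taking $\Theta=1$. Any weight (13) with ratio above 1 gives instability.

*Unbounded frequencies produce the weights (14).* The difficulty is that $f$ need not be positive, and a mode may lie almost entirely at the edge or outside the cloud. However, $(L+\varepsilon)v=-\rho p$ and $f=|p|^2-2\operatorname{Re}p\bar v$. These give the identity

$$\rho f=\rho|p|^2+2\varepsilon|v|^2+2h^2\rho\,|\nabla(v/\eta)|^2-h^2\nabla\cdot[\rho\nabla(|v|^2/\rho)]. \tag{20}$$

The loss is therefore a positive density plus a divergence, and we may normalize $\int\rho f=\gamma:=\varepsilon/(1+\varepsilon)$. Then $Y=(p,q)$ is bounded in $L^2_{\rm loc}$ of the unit disc. Also $\gamma\ge h/2$ once $\omega\ge1$. For every cutoff $0\le\zeta\le1$ compactly supported in the disc, (20) gives

$$\gamma^{-1}\int\zeta\rho f\le1+o(1). \tag{21}$$

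Only interior estimates are now needed. Equation (17) reads

$$LY=\begin{pmatrix}-2\rho&\varepsilon\\ \varepsilon&0\end{pmatrix}Y.$$

The matrix has eigenvalues $K_\pm=-\rho\pm\sqrt{\rho^2+\varepsilon^2}$. Its eigenvectors are $e_+=(\sin\vartheta,\cos\vartheta)$ and $e_-=(\cos\vartheta,-\sin\vartheta)$, with $\vartheta=\frac12\arctan(\varepsilon/\rho)$. For $Y=ye_++ze_-$ we find

$$(-\Delta+V_1-h^{-2}K_+)y=-\mathcal Cz,\qquad(-\Delta+V_1-h^{-2}K_-)z=\mathcal Cy.$$

On compact subsets of the disc, $V_1=U/h^2+|\nabla\vartheta|^2$ is bounded, $K_-\le-c$, and $\mathcal C=2\nabla\vartheta\cdot\nabla+\Delta\vartheta$ has coefficients $O(\gamma)$. Test the second equation with $\zeta^2\bar z$ and move the derivative off $y$. This gives

$$\|\nabla(\zeta z)\|+h^{-1}\|\zeta z\|\le C(\|z\|_{L^2(\operatorname{supp}\zeta)}+\gamma).$$

Two applications show that $z=O(h\gamma)$ and $\nabla z=O(1)$ in $L^2_{\rm loc}$. So (16) applies to $y$, with $k^2=\omega^2/(1+\varepsilon)\to\infty$ and limiting $N$ as in (14). Moreover,

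$$\frac f\gamma=\frac{(1+\varepsilon)|y|^2}{2\sqrt{\rho^2+\varepsilon^2}}+o(1)\quad\text{in }L^1_{\rm loc}.$$

Thus $f/\gamma$ tends in the disc to $CM$, with $C\ge0$ and $M$ in the family (14). If $\int G_0f\ge0$ along the sequence, then $\kappa_0\int\chi f/\gamma\ge2$. This forces $C>0$, and (21) shows that $M$ has ratio at least 1. Hence $\Gamma<1$ implies (a) for all small $h$, which proves stability.

*It remains to show that a ray with ratio above 1 yields a growing mode.* The ratio is continuous in $(\varepsilon,\tau)$, because $(1-t)M\le C(t-\tau)^{-1/2}$. We may therefore assume that the ray has energy $\varepsilon_*\in(0,\infty)$ and $\tau>0$.

Using the limiting $K_+$, put $\beta_*^2=\tau K_+(\sqrt\tau)<\varepsilon_*$ and $\ell=\lfloor\beta_*/h\rfloor$. Choose $r_*\in(\sqrt\tau,1)$ and $\xi^2=K_+(r_*)-\beta_*^2/r_*^2>0$. For a smooth bump $\phi$, the packet

$$Y=e_+(r_*)\,\phi\big((r-r_*)/\sqrt h\big)\,e^{i\xi r/h+i\ell\theta}$$

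solves (17) at $\varepsilon_*$ with relative error $O(\sqrt h)$ in the norm $(\langle p,L_+p\rangle+\langle q,Lq\rangle)^{1/2}$. In this norm (17) is self-adjoint for $\ell\ne0$. So there are true eigenvalues $\varepsilon\to\varepsilon_*$.

Normalize any corresponding eigenvectors by $\|u\|^2+\|v\|^2=1$. The interior analysis gives $f\rightharpoonup CM$ in the disc, with the chosen $M$. Since $f$ is bounded in $L^1$ and $\rho\to(1-r^2)_+$ uniformly, the edge and the exterior contribute nothing to $\lim\int G_0f$. It suffices to show that $C>0$.

If $C=0$, then $\rho p\to0$ and $v=-(L+\varepsilon)^{-1}\rho p\to0$ in $L^2$. The equation bounds $\int r^2|u|^2$, so $|u|^2dr$ tends to a nonzero measure $\nu$ on $r\ge1$. The equations for $\Phi=(u,v)$ have the form $h^2D^2\Phi+\mathsf Q\Phi=0$, with $\mathsf Q$ a real symmetric matrix. Put $W=h^2|D\Phi|^2+\Phi^*\mathsf Q\Phi$. The two identities used for (16), together with (18), give in the limit

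$$W\,dr=2Q\nu,\qquad|dW|\le C'\nu\ \text{ locally},\qquad dW=Q'\nu\ \text{ on }r>1,$$

where $Q=r^2(\varepsilon_*+1-r^2)-\beta_*^2$.

Now $W=0$ for $r<1$, and $Q(1)>0$. Gronwall's inequality gives $W=0$ up to the single simple zero of $Q$ in $r>1$. Beyond that zero $\nu=0$, because the limiting kinetic term $Q\nu$ is nonnegative. Hence $W=0$ almost everywhere, and $dW=Q'\nu$ excludes an atom at the zero. So $\nu=0$, a contradiction. This proves Result 3. ∎

Three elementary estimates locate the phases. First, $(1-s)\int_0^sM\le\int_0^1(1-t)M$ for every weight, so

$$\Gamma(s)\le\frac1{3s(1-s)(2-s)}.$$

This is below 1 for $0.26\le s\le0.60$, which covers $0.35\le R/a\le0.70$.

Second, for $s\ge1/3$ the ray with $\varepsilon=\infty$ and $\tau=(3s-1)/2$ gives

$$\Gamma(s)\ge\frac1{3\sqrt3\,s(1-s)(2-s)}.$$

This exceeds 1 for $s>1-(2/\sqrt3)\sin(\pi/18)=0.79948\ldots$. Together with the case $s\ge1$, it covers $R/a\ge0.876$.

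Third, the radial mode $j=2$, $\ell=0$ has $M=(1-6t+6t^2)^2$. Its ratio exceeds 1 exactly when $4-57s+160s^2-180s^3+72s^4>0$. This holds for $s\le0.0912$, which covers $R/a\le0.126$.

The published numerics show the same sequence of phases. For $P=4.4$, $\sigma=0.3$ and a smoothed spot, Ref. [5] reports instability for $R/a\lesssim0.13$ and $R/a\gtrsim0.94$, although those parameters are far from our limit.

In conclusion, at any pumping power a large enough spot destabilizes every symmetric state of Eq. (1), including ring states and vortices of any charge. For a large, weakly dissipative ground state, the phase boundary is $\Gamma(s)=1$. Instability sets in strictly before the spot reaches the TF radius, and it occurs at arbitrarily small Mach number. These statements concern linear stability. The constant $K_0$ is not explicit, and we have not evaluated (15) in the ranges $0.126<R/a<0.35$ and $0.70<R/a<0.876$, which contain the transitions.
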